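\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathfrak F}
\newcommand{\HFF}{\mathbf H^{\FF}\FF}
\newcommand{\LHFF}{\mathbf{LH}^{\FF}\FF}
\newcommand{\EFG}{E_{\FF}G}
\newcommand{\fp}{\mathrm{FP}_\infty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\supp}{supp}

\title[Bounded chain maps and hierarchically defined groups]{Bounded chain maps and finite dimensional classifying spaces for hierarchically defined groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the theorem of Nucinkis and Petrosyan that a hierarchically defined group of type Bredon-$\fp$ has a finite dimensional model for $\EFG$. It uses one explicit chain complex and none of the theory of complete cohomology.

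For groups that are only locally in the hierarchy, the original proof tacitly assumes that every $\FF$-subgroup lies in a finitely generated subgroup. We show by an example that the theorem is false without this assumption.
\end{abstract}

\maketitle

\section{Introduction}

A finiteness condition imposed in each degree separately need not bound the dimension of a classifying space: Thompson's group is torsion-free and of type $\fp$, yet has infinite cohomological dimension. Kropholler \cite{Kr} proved that this cannot happen in his hierarchy of groups built from actions on finite dimensional contractible complexes. Kropholler and Mislin \cite{KM} went on to treat classifying spaces for proper actions, and Nucinkis and Petrosyan \cite{NP} treated isotropy in other families. This note gives a short proof of the last result.

The relevant hierarchy comes from \cite{DPT}. Let $\FF$ be a non-empty class of groups, closed under isomorphisms and subgroups, and write $\FF\cap G$ for the family of subgroups of $G$ that lie in $\FF$. Consider the following rule: admit a group $L$ if it acts on a finite dimensional CW-complex $X$ so that all cell stabilisers have been admitted and $X^F$ is contractible for every $F\in\FF\cap L$. The smallest class containing $\FF$ and closed under this rule is $\HFF$. A group is in $\LHFF$ if all its finitely generated subgroups are in $\HFF$. Actions are cellular, and the stabiliser of a cell fixes it pointwise.

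\medskip\noindent{\bf Theorem A.} {\sl Let $G$ be of type Bredon-$\fp$ for the family $\FF\cap G$. Suppose that either
\begin{itemize}
\item[(a)] $G\in\HFF$, or
\item[(b)] $G\in\LHFF$ and each member of $\FF\cap G$ lies in a finitely generated subgroup of $G$.
\end{itemize}
Then there is a finite dimensional model for $\EFG$.}
\medskip

The proviso in (b) is automatic when the groups in $\FF$ are finitely generated, in particular for the classes of trivial, finite and virtually cyclic groups. It is absent from the statement of \cite[Theorem A]{NP}. However, the proof there passes through \cite[Lemma 4.3]{NP}, which holds exactly when the proviso does (Remark \ref{proviso}). So Theorem A contains every case that proof establishes. The remaining case cannot be proved:

\medskip\noindent{\bf Theorem B.} {\sl There are a subgroup closed class $\FF$ and a countable group $G$ of type Bredon-$\fp$ such that every finitely generated subgroup of $G$ lies in $\FF$, but there is no finite dimensional model for $\EFG$.}
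\medskip

The only earlier proof of Theorem A known to us is that of \cite{NP}, which is modelled on \cite{Kr}. It constructs complete Bredon cohomology from Mislin's satellites \cite{Mi}, and compares this with the construction of Benson and Carlson \cite{BC} in order to detect finite projective dimension. It then establishes continuity, and descends through the ordinal levels of the hierarchy using induction functors between orbit categories. For ordinary modules there are also structural approaches to Kropholler's groups, through cofibrant modules, cotorsion pairs and stable categories \cite{Be, Ke, ET, GP}. These give more information, at the cost of more theory.

We show directly that the identity of $\Z$ lifts to a chain map of its resolution that vanishes in high degrees. This says that one particular cycle in an explicit complex $T(\Z)$ is a boundary. The functor $T$ is visibly exact and continuous, and it takes free modules to contractible complexes. The definition of $\HFF$ then forces $T(\Z)$ to be exact. Besides elementary homological algebra, the only input is the standard passage from cohomological to geometric dimension.

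The idea of carrying a vanishing statement through the hierarchy is Kropholler's. Bounded maps between resolutions come from Vogel's approach to Tate cohomology \cite{Go}; see Remark \ref{vogel}. Tensoring with cellular chain complexes is a familiar device, used for example in \cite{GP}. Our contribution is to combine these ideas so that no cohomology theory has to be constructed or compared with another.

The proof of Theorem A occupies Sections 3 and 4. Section 5 proves Theorem B and is independent of them.

\section{Background on Bredon modules}

We recall the definitions from \cite[\S9]{Lu}. A \emph{module} is a contravariant functor to abelian groups from the category of $G$-sets $G/F$, $F\in\FF\cap G$, and $G$-maps. Exactness, direct sums, direct limits and the tensor product $\otimes$ over $\Z$ are all defined objectwise. A $G$-set $S$ gives a module
\[ \Z[S]\colon\ G/F\longmapsto \text{the free abelian group on } S^F. \]
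The constant module is $\Z=\Z[G/G]$. Direct sums of modules $\Z[G/F]$ with $F\in\FF\cap G$ are \emph{free}, and direct summands of free modules are \emph{projective}. A summand of a finite such sum is a \emph{finitely generated} projective. We use two immediate facts.

\begin{itemize}
\item[(1)] Yoneda's lemma gives $\Hom(\Z[G/F],M)=M(G/F)$ for $F\in\FF\cap G$. Hence, for a finitely generated projective $P$, the functor $\Hom(P,-)$ is exact and commutes with direct sums and direct limits.
\item[(2)] For $F\in\FF\cap G$ and any $G$-set $S$, the module $\Z[S]\otimes\Z[G/F]=\Z[S\times G/F]$ is free, since the stabilisers of $S\times G/F$ lie in $\FF$. Hence $M\otimes\Z[G/F]$ is projective if $M$ is projective or $M=\Z$.
\end{itemize}

The group $G$ is \emph{of type Bredon-$\fp$} if $\Z$ has a resolution by finitely generated projectives. We write $H^*_\FF(G,-)=\operatorname{Ext}^*(\Z,-)$, and $\cd_\FF G$ for the projective dimension of $\Z$. A \emph{model for $\EFG$} is a $G$-CW-complex $X$ such that $X^H$ is contractible for $H\in\FF\cap G$ and empty for all other subgroups $H$. The cellular chains of the spaces $X^F$ then form a free resolution of $\Z$. In the other direction there is the following version of the Eilenberg--Ganea theorem.

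\begin{proposition}[L\"uck--Meintrup {\cite[Theorem 0.1]{LM}}]\label{LM}
If $d\geq3$ and $\cd_\FF G\leq d$, then there is a $d$-dimensional model for $\EFG$.
\end{proposition}

\section{A complex of bounded maps}

Let $G$ be of type Bredon-$\fp$, and fix a resolution
\[ E=(\ \cdots\longrightarrow P_1\longrightarrow P_0\overset{\varepsilon}{\longrightarrow}\Z\longrightarrow0\ ) \]
by finitely generated projectives. We regard $E$ as an exact complex with $E_{-1}=\Z$, and write $P$ for the complex obtained by deleting this term. For a module $M$, define a complex of abelian groups $T(M)$ by
\[ T_n(M)=\bigoplus_{i\geq0}\Hom(P_i,\,E_{i+n}\otimes M),\qquad Df=\partial f-(-1)^nf\partial\qquad(n\in\Z). \]
Thus $T(M)$ consists of the graded maps $P\to E\otimes M$ that vanish in all high degrees. Call $M$ \emph{negligible} if $T(M)$ is exact.

\begin{lemma}\label{closure}
\begin{itemize}
\item[(i)] If $F\in\FF\cap G$, then $\Z[G/F]$ is negligible.
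\item[(ii)] Direct sums and direct limits of negligible modules are negligible.
\item[(iii)] If $0\to M_d\to\cdots\to M_0\to M\to0$ is exact and all the $M_k$ are negligible, then so is $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The complex $E\otimes\Z[G/F]$ is exact and bounded below, and by (2) its terms are projective. So it has a contracting homotopy $s$. Then $f\mapsto sf$ contracts $T(\Z[G/F])$, since $D(sf)+s(Df)=(\partial s+s\partial)f=f$.

(ii), (iii) The values of each $E_j$ are free abelian groups. Together with (1), this shows that $T$ is exact and commutes with direct sums and direct limits. This gives (ii). By the long exact homology sequence, the quotient of a negligible module by a negligible submodule is negligible, and (iii) follows by induction on $d$.
\end{proof}

\begin{lemma}\label{finite}
If $\Z$ is negligible, then $\cd_\FF G<\infty$.
\end{lemma}

\begin{proof}
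The augmentation $\varepsilon\colon P_0\to E_{-1}$ is a cycle in $T_{-1}(\Z)$, so $\varepsilon=Df$ for some $f\in T_0(\Z)$. In components, the maps $f_i\colon P_i\to P_i$ satisfy
\[ \varepsilon f_0=\varepsilon,\qquad \partial f_i=f_{i-1}\partial\quad(i\geq1). \]
So $f$ is a chain map lifting the identity of $\Z$, and it induces the identity on $H^*_\FF(G,-)$. But $f_n=0$ for all large $n$. Hence $H^n_\FF(G,-)=0$ for all large $n$.
\end{proof}

\section{Proof of Theorem A}

\begin{lemma}\label{hierarchy}
If a subgroup $H\leq G$ lies in $\HFF$, then $\Z[G/H]$ is negligible.
\end{lemma}

\begin{proof}
Consider the class of groups $L$ such that $\Z[G/H]$ is negligible for every subgroup $H\leq G$ isomorphic to $L$. It contains $\FF$ by Lemma \ref{closure}(i), so it suffices to show that it is closed under the rule defining $\HFF$.

Suppose then that $H\leq G$ acts on a $d$-dimensional complex $X$ as in the rule, with $\Z[G/H_\sigma]$ negligible for each cell stabiliser $H_\sigma$. Put $Y=G\times_HX$ and let $Y_k$ be its $G$-set of $k$-cells. For $F\in\FF\cap G$, the fibre of $Y^F\to(G/H)^F$ over $gH$ is a copy of $X^{g^{-1}Fg}$, and so is contractible. Cellular chains therefore give an exact sequence
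\[ 0\to\Z[Y_d]\to\cdots\to\Z[Y_0]\to\Z[G/H]\to0. \]
Each $\Z[Y_k]$ is a direct sum of modules $\Z[G/H_\sigma]$. Apply Lemma \ref{closure}(ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{finite} and Proposition \ref{LM}, it is enough to show that $\Z$ is negligible. In case (a) this is Lemma \ref{hierarchy} with $H=G$.

In case (b), let $H$ run over the finitely generated subgroups of $G$. For $F\in\FF\cap G$, the set $\varinjlim_H(G/H)^F$ is non-empty, because $F$ lies in some $H$. It is a single point, because any two cosets become equal once $H$ is large enough. So $\Z=\varinjlim_H\Z[G/H]$, which is negligible by Lemmas \ref{hierarchy} and \ref{closure}(ii).
\end{proof}

\begin{remark}\label{proviso}
The equality $\Z=\varinjlim_H\Z[G/H]$ is the content of \cite[Lemma 4.3]{NP}. If some $F\in\FF\cap G$ lies in no finitely generated subgroup, then every $(G/H)^F$ is empty, and the equality fails at $G/F$.
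\end{remark}

\begin{remark}\label{vogel}
The following link with complete cohomology was not needed above. Replacing the direct sum in the definition of $T(M)$ by a product gives an exact complex. For $M=\Z[S]$, the quotient of the product by the sum is Vogel's complex \cite{Go, Gh} for the projective resolutions $P$ and $P\otimes M$. So $H_n(T(M))\cong\widehat H^{-n-1}_\FF(G,M)$. We used finite generation of the $P_i$ only for Lemma \ref{closure}(ii), and applied that statement only to modules $\Z[S]$. Our argument therefore also works when type Bredon-$\fp$ is replaced by continuity of $\widehat H^*_\FF(G,-)$, as in \cite[Theorem 4.4 and Corollary 4.5]{NP}, with the same proviso in the local case.
\end{remark}

\section{The local hypothesis}

We now prove Theorem B. The family will consist of the subgroups with a fixed point in a certain $G$-set. Most of the work goes into making this family closed under abstract isomorphism.

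Let $\Omega$ be the set of dyadic rationals in $(0,1)$. Thompson's group consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes powers of $2$. Let $K$ be the subgroup of elements that are the identity near $0$ and $1$. It is countable and torsion-free, and has the following properties.
\begin{itemize}
\item[(K1)] For every $n$, it is transitive on the $n$-element subsets of $\Omega$ \cite[Lemma 4.2]{CFP}.
\item[(K2)] Each finitely generated subgroup fixes a point of $\Omega$.
\item[(K3)] If $Q\leq K$ fixes no point of $\Omega$, then $Q$ contains $\Z^2$. Moreover, for each finite $\Delta\subset\Omega$ there are infinitely many $k\in Q$ with $k\Delta\cap\Delta=\emptyset$.
\end{itemize}

Property (K2) is clear. For (K3), note that $Q$ is non-abelian, since the least breakpoint of a non-trivial element is fixed by its centraliser. Every non-abelian subgroup of Thompson's group contains a free abelian group of infinite rank (\cite{BS}; see \cite[Theorem 4.8]{CFP}). Next, $Q$ has no finite orbit on $\Omega$, because it preserves the order. Neumann's separation lemma \cite{Ne} says that a group with no finite orbit can move any finite set off itself. Applied to $\Delta\cup k_1\Delta\cup\dots\cup k_r\Delta$ with $\Delta\neq\emptyset$, it gives a suitable $k$ different from any given $k_1,\dots,k_r\in Q$.

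We extend $K$ twice. The first extension is a form of the Magnus embedding \cite{Ma}. Let $K$ act diagonally on $\Lambda=K\times K$, and let $V$ be the free abelian group on $\Lambda$. Define $\delta\colon V\to\Z K$ by $\delta(k,l)=l-k$, and put
\[ \overline G=\{(v,k)\in V\rtimes K\mid \delta v=k-1\}. \]
This is a torsion-free group mapping onto $K$.

\begin{lemma}\label{ztwo}
Every subgroup $A\cong\Z^2$ of $\overline G$ lies in $V$.
\end{lemma}

\begin{proof}
A non-trivial element of $K$ has only infinite orbits on $\Lambda$ and on $K$, so it fixes no non-zero element of $V$ or of $\Z K$. If $A\cap V\neq0$, it follows that $A$ has trivial image in $K$.

Suppose that $A\cap V=0$, and let $(v,k),(w,l)$ be a basis of $A$. Then $V$ is a free module over the Laurent polynomial ring $\Z[k^{\pm1},l^{\pm1}]$, and commutativity of $A$ gives $(k-1)w=(l-1)v$. By unique factorisation, $v=(k-1)u$ for some $u\in V$. Applying $\delta$ gives $(k-1)(\delta u-1)=0$, so $\delta u=1$. This is impossible, as $\delta u$ has augmentation zero.
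\end{proof}

The second extension records elements of $K$ in the orders of commutators, in the manner of P.~Hall's central extensions \cite{Ha}. Choose distinct primes $p(k)$ for $k\in K$. Write $e_0$ for the first coordinate of $e\in\Lambda$, and set
\[ C=\bigoplus_{(e,f)\in\Lambda\times\Lambda}\Z/p(e_0^{-1}f_0). \]
The group $K$ acts on $C$ by permuting the summands. Let $\beta\colon V\times V\to C$ be the bilinear map sending $(e,f)$ to the element $1$ of the summand indexed by $(e,f)$. Give $W=V\times C$ the product
\[ (v,c)(v',c')=(v+v',\,c+c'+\beta(v,v')). \]
Then $K$ acts on the group $W$. Let $G$ be the preimage of $\overline G$ under $W\rtimes K\to V\rtimes K$. It is countable, and acts on $\Omega$ through the surjection $\pi\colon G\to K$. Since $G/C=\overline G$ is torsion-free, $C$ is the set of elements of finite order in $G$. If $a\in G$ has image $v\in V$ in $\overline G$, and $\pi(h)=k$, then
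\begin{equation}\tag{$*$}
[a,hah^{-1}]=\beta(v,kv)-\beta(kv,v).
\end{equation}

\begin{proposition}\label{rigid}
If a subgroup $H\leq G$ embeds in the stabiliser $G_x$ of a point $x\in\Omega$, then $H$ fixes a point of $\Omega$.
\end{proposition}

\begin{proof}
Let $\varphi\colon H\to G_x$ be injective, and suppose that $Q=\pi(H)$ fixes no point. The image $\overline H$ of $H$ in $\overline G$ contains a copy of $\Z^2$. Indeed, if $\overline H\cap V=0$, then $\overline H\cong Q$ and (K3) applies. Otherwise $\overline H$ contains non-zero vectors $u$ and $ku$ with $1\neq k\in Q$, and these are independent because their supports differ.

Choose $a\in H$ mapping to a non-trivial element of this $\Z^2$. As $C$ is the set of torsion elements, $\varphi$ induces an embedding $\overline H\to\overline G$. By Lemma \ref{ztwo}, the images $v$ and $w$ of $a$ and $\varphi(a)$ in $\overline G$ are non-zero elements of $V$. Fix $e\in\supp v$, with coefficient $m$, and put
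\[ \Delta=\{e_0f_0^{-1}x\mid f\in\supp w\}\subset\Omega. \]

For all but finitely many $k\in Q$, we have $ke\notin\supp v$ and the prime $q=p(e_0^{-1}ke_0)$ does not divide $m$. Take such a $k$, choose $h\in H$ with $\pi(h)=k$, and put $l=\pi\varphi(h)$, so that $lx=x$. The $(e,ke)$-coordinate of $(*)$ is $m^2$, which is non-zero in $\Z/q$. Hence $q$ divides the order of $[a,hah^{-1}]$, and so also the order of its image $\beta(w,lw)-\beta(lw,w)$ under $\varphi$.

This image is supported on pairs $(f,lg)$ and $(lg,f)$ with $f,g\in\supp w$. Since the primes are distinct,
\[ e_0^{-1}ke_0=(f_0^{-1}l\,g_0)^{\pm1} \]
for some such $f$ and $g$. Thus $k$ or $k^{-1}$ sends $e_0g_0^{-1}x$ to $e_0f_0^{-1}x$. So $k\Delta$ meets $\Delta$ for all but finitely many $k\in Q$, contradicting (K3).
\end{proof}

\begin{proof}[Proof of Theorem B]
Fix $x\in\Omega$ and let $\FF$ be the class of groups that embed in $G_x$. By (K1) and Proposition \ref{rigid}, the family $\FF\cap G$ consists exactly of the subgroups fixing a point of $\Omega$. By (K2), it contains all finitely generated subgroups.

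Let $X$ be the simplicial complex whose simplices are all non-empty finite subsets of $\Omega$. Since $G$ preserves the order, $X^H$ is the full simplex on $\Omega^H$ for every $H\leq G$. So $X$ is a model for $\EFG$. By (K1) it has one orbit of $i$-simplices for each $i$, and the stabiliser $G_i$ of an $i$-simplex fixes exactly $i+1$ points of $\Omega$. In particular the modules $\Z[G/G_i]$ form a resolution of $\Z$, and $G$ is of type Bredon-$\fp$.

Given $n\geq0$, set $N(G/F)=\Z$ if $|\Omega^F|=n+1$, and $N(G/F)=0$ otherwise. Let a $G$-map induce the identity if both values are $\Z$, and zero if not. This defines a module, because a $G$-map $G/F\to G/F'$ forces $|\Omega^F|\geq|\Omega^{F'}|$. Now $\Hom(\Z[G/G_i],N)=N(G/G_i)$ is $\Z$ for $i=n$ and zero for $i\neq n$, so $H^n_\FF(G,N)=\Z$. As $n$ was arbitrary, $\cd_\FF G=\infty$ and no model for $\EFG$ is finite dimensional.
\end{proof}

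In this example, membership of $\FF$ is not decided by finitely generated subgroups. This suggests a question.

\begin{question}
Can the proviso in Theorem A(b) be dropped when $\FF$ is the class of locally finite groups?
\end{question}

\end{document}
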